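\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Seymour's theorem for measurable flows on forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite abelian groups $A$ such that every leafless, locally finite, acyclic Borel graph has a nowhere-zero $A$-flow that is measurable with respect to any given Borel probability measure. They are the groups of even order at least $6$. For Baire measurable flows they are the groups of even order at least $4$. Thus Seymour's $6$-flow theorem holds measurably for forests, and its constant is optimal there, although every leafless forest has a nowhere-zero $\Z_3$-flow when measurability is not required. For measure preserving graphs that may contain cycles we prove an approximate $6$-flow theorem, and we deduce that Seymour's theorem holds for unimodular random graphs.
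\end{abstract}

\maketitle

\section{Introduction}

One of the central theorems about flows in finite graphs is due to Seymour.

\begin{theorem}[Seymour \cite{S}]\label{thm:seymour}
Every finite bridgeless graph has a nowhere-zero $\Z_6$-flow.
\end{theorem}

Here $\Z_n=\Z/n\Z$. If $G$ is a locally finite graph and $A$ is an abelian group, an \emph{$A$-labeling} of $G$ assigns an element $\varphi(x,y)\in A$ to each ordered pair of adjacent vertices so that $\varphi(y,x)=-\varphi(x,y)$. Its \emph{divergence} is $\partial\varphi(x)=\sum_y\varphi(x,y)$. The labeling is a \emph{flow} if $\partial\varphi=0$, and it is \emph{nowhere-zero} if it omits the value $0$. A \emph{nowhere-zero $k$-flow} is a $\Z$-flow with values in $\{\pm1,\dots,\pm(k-1)\}$. Tutte \cite{T} showed that a finite graph has a nowhere-zero $A$-flow exactly when it has a nowhere-zero $|A|$-flow. He also conjectured that every finite bridgeless graph has a nowhere-zero $5$-flow.

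Call a locally finite graph \emph{admissible} if no finite set of vertices has exactly one edge leaving it. This condition is necessary for a nowhere-zero flow to exist, and by compactness Theorem~\ref{thm:seymour} extends to all admissible graphs. We consider the problem of choosing the flow measurably when the graph is Borel.

The corresponding problem for vertex colorings was solved for Brooks's theorem by Conley, Marks and Tucker-Drob \cite{CMT}. Measurable flows subject to capacity constraints have been studied by Lov\'asz \cite{L}, and by Bowen, Kun and Sabok \cite{BKS}, who round them to integral flows in one-ended hyperfinite graphings. We know of no published measurable form of Seymour's theorem.

The problem is already nontrivial for acyclic graphs. A forest is admissible if and only if it is \emph{leafless}, meaning that no vertex has degree $1$. Working outward from a root in each component gives such a forest a nowhere-zero $A$-flow whenever $|A|\geq3$, but roots cannot in general be chosen measurably. The closest earlier results concern perfect matchings, since a nowhere-zero flow on a $3$-regular graph with values in a group of order $4$ determines one. Conley and Miller \cite{CM} found Baire measurable perfect matchings in all $3$-regular acyclic Borel graphs, whereas Kun \cite{K} constructed such a graph with no measurable perfect matching.

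Our main result settles the problem for acyclic graphs and for every finite abelian group.

\begin{theorem}\label{thm:main}
Let $A$ be a finite abelian group.
\begin{enumerate}
\item Every leafless, locally finite, acyclic Borel graph has a $\mu$-measurable nowhere-zero $A$-flow for every Borel probability measure $\mu$ if and only if $|A|$ is even and $|A|\geq6$.
\item Every leafless, locally finite, acyclic Borel graph has a Baire measurable nowhere-zero $A$-flow for every compatible Polish topology if and only if $|A|$ is even and $|A|\geq4$.
\end{enumerate}
\end{theorem}

In particular $\Z_6$ is the smallest group that works in (1). Neither a degree bound nor invariance of $\mu$ is assumed. The main work is the positive half of (1). The failure at order $4$ comes from Kun's example, and the positive half of (2) is a short application of a criterion of Bernshteyn presented in \cite{BCG}. Our construction also covers some graphs with cycles.

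\begin{theorem}\label{thm:spanning}
Suppose that a locally finite Borel graph $G$ has an acyclic spanning Borel subgraph of minimum degree at least $3$. If $A$ is an abelian group of even order at least $6$, then $G$ has a $\mu$-measurable nowhere-zero $A$-flow for every Borel probability measure $\mu$.
\end{theorem}

Seymour's proof puts the $\Z_2$ part of the flow on a family of disjoint cycles, each of which corrects its $\Z_3$ divergence through two edges. We use bi-infinite lines instead of cycles. By Kun's theorem the lines cannot always be made to cover the graph, but the following substitute is always available.

\begin{theorem}\label{thm:lines}
Let $G$ be a $3$-regular acyclic Borel graph on $X$, and let $\mu$ be a Borel probability measure on $X$. After discarding an invariant null set, there is a Borel subgraph $C\subseteq G$ with all degrees in $\{0,2\}$ such that every component of $G\setminus C$ is finite.
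\end{theorem}

Our second tool cuts these lines into finite intervals and ranks them so that each interval has two outlets to intervals of higher rank. Errors can then be passed upward indefinitely, much as they are passed along the one-ended functions of \cite{CMT}. Two outlets are needed because a single one might be forced to carry the value $0$.

We do not prove an exact measurable $6$-flow theorem for all admissible Borel graphs. For measure preserving graphs we obtain the following approximate version, with integer values.

\begin{theorem}\label{thm:approx}
Let $G$ be an admissible, locally finite Borel graph preserving a Borel probability measure $\mu$, and let $\varepsilon>0$. Then $G$ has a Borel $\Z$-labeling $f$ with values in $\{\pm1,\dots,\pm5\}$ such that $\mu(\{x:\partial f(x)\neq0\})<\varepsilon$.
\end{theorem}

The exceptional set cannot in general be made null (Proposition~\ref{prop:odd}). The theorem does imply that every admissible unimodular random graph has a unimodular nowhere-zero $6$-flow (Corollary~\ref{cor:unimodular}).

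Section~\ref{sec:lines} constructs the lines and the intervals, and Section~\ref{sec:proof} builds the flows. Section~\ref{sec:unimodular} treats measure preserving and unimodular graphs. The negative halves of Theorem~\ref{thm:main} are proved in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

A \emph{Borel graph} on a standard Borel space $X$ is a symmetric, irreflexive Borel set $G\subseteq X^2$. All our graphs are locally finite. A \emph{line} is a bi-infinite simple path. A set of vertices is \emph{invariant} if it is a union of components. We say that $G$ \emph{preserves} $\mu$ if
\[
\int\sum_y h(x,y)\,d\mu(x)=\int\sum_y h(y,x)\,d\mu(x)
\]
for every Borel $h\colon G\to[0,\infty]$.

By a \emph{$\mu$-measurable} flow we mean a Borel flow on the restriction of $G$ to an invariant conull Borel set. \emph{Baire measurable} flows are defined in the same way, with comeager in place of conull. As explained in \cite[Section~2]{CMT}, in proving that such flows exist we may assume that the measure or topology is \emph{quasi-invariant}: every null or meager set is contained in an invariant one. We do so throughout.

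We use three standard facts. A locally finite Borel graph has a Borel proper $\N$-coloring, and a Borel graph of maximum degree $d$ has a Borel proper $(d+1)$-coloring \cite[Propositions 4.5 and 4.6]{KST}. A Borel family of finite connected subgraphs has a maximal vertex-disjoint subfamily that is Borel \cite[Lemma~7.3]{KM}. All choices among finitely many objects are made using a fixed Borel linear order, so that they are Borel.

For any labeling $\varphi$ and any finite set $S$ of vertices, the edges inside $S$ cancel, and so
\begin{equation}\label{eq:sum}
\sum_{x\in S}\partial\varphi(x)=\sum_{x\in S,\ y\notin S}\varphi(x,y).
\end{equation}

\begin{lemma}\label{lem:tree}
Let $K$ be an abelian group with $|K|\geq3$.
\begin{enumerate}
\item Every element of $K$ is a sum of two nonzero elements.
\item Let $T$ be a finite tree with all degrees in $\{1,3\}$, let $x$ be a leaf with neighbor $y$, and let $a\in K\setminus\{0\}$. Then $T$ has a nowhere-zero $K$-labeling with $\varphi(x,y)=a$ and with any prescribed divergences at the vertices of degree $3$.
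\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $g=b+(g-b)$ with $b\notin\{0,g\}$. For (2), work away from $x$ and apply (1) at each vertex of degree $3$.
\end{proof}

Next we reduce to the $3$-regular case.

\begin{lemma}\label{lem:cubic}
Let $|A|$ be even. If every $3$-regular acyclic Borel graph has a measurable nowhere-zero $A$-flow for every Borel probability measure, then so does every leafless, locally finite, acyclic Borel graph. The same holds for Baire measurable flows.
\end{lemma}

\begin{proof}
Let $G$ be such a graph on $X$. Isolated vertices can be ignored. On components that are lines, give every edge a fixed element of order $2$.

In any other component, each edge lies on a unique maximal path whose interior vertices have degree $2$. Such a path either joins two vertices of degree at least $3$, or is a ray starting at one. In the first case, replace it by a single edge. In the second, replace it by an edge leading to the root of a new infinite binary tree. The result is a forest of minimum degree at least $3$. Now replace each vertex of degree $d$ by a path on $d-2$ vertices, distributing its $d$ edges so that all degrees equal $3$. Call the resulting forest $G'$.

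By \eqref{eq:sum}, a nowhere-zero flow on $G'$ remains a flow when the paths introduced in the last step are contracted. Copying the value of each replacement edge along the path or ray that it replaced then gives a nowhere-zero flow on $G$.

It remains to compare exceptional sets. We may realize $G'$ as a Borel graph on a Borel set $X'\subseteq X\times\N$, with each new vertex lying over a vertex of the component that it came from. Give $X'$ the restriction of $\mu\times\sum_n2^{-n}\delta_n$, normalized if it is nonzero. Null subsets of $X'$ then project to null subsets of $X$. For category, partition $X'$ into a $G_\delta$ set and a meager Borel subset of $X\times\N$. Give the first its subspace topology and the second any compatible Polish topology, and take the disjoint sum. Meager subsets of $X'$ then project to meager subsets of $X$. In both cases quasi-invariance finishes the proof.
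\end{proof}

\section{Lines and intervals}\label{sec:lines}

In this section $G$ is a $3$-regular acyclic Borel graph on $X$, and $\mu$ is a quasi-invariant Borel probability measure. We measure sets of edges by the finite measure $\nu(D)=\int|\{y:(x,y)\in D\}|\,d\mu(x)$.

To prove Theorem~\ref{thm:lines} we repeatedly remove well separated pieces of the forest, using a finite Borel coloring to make progress on a fixed proportion of the measure. This exhaustion scheme is the one used in \cite[Section~3]{CMT}. Here we must also keep the degrees in $C$ even and close off the components of its complement.

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
We construct Borel partitions $G=H_n\sqcup C_n\sqcup J_n$ of the edges, with $H_0=G$ and with $C_n$ and $J_n$ increasing. The edges of $H_n$ are those not yet decided. We maintain the following conditions.
\begin{enumerate}
\item[(i)] All degrees in $H_n$ lie in $\{0,2,3\}$, and $H_n$ contains no ray of vertices of degree $2$.
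\item[(ii)] A vertex of $H_n$-degree $0$ has $C_n$-degree $0$ or $2$.
\item[(iii)] Each component of $J_n$ is finite and contains at most one vertex of positive $H_n$-degree.
\end{enumerate}

An \emph{ear} is a path in $H_n$ whose two ends have $H_n$-degree $3$ and whose interior vertices have $H_n$-degree $2$. By (i), the ears partition the edges of $H_n$. Say that two distinct ears \emph{conflict} if they share an end, or if some ear joins an end of one to an end of the other. Each ear conflicts with at most $12$ others. Fix a Borel $13$-coloring of the ears in which conflicting ears get different colors.

Let $P=(x_0,\dots,x_m)$ be an ear, listed starting from its lesser end. Each interior vertex of $P$ has exactly one decided edge. Hence there are exactly two ways of dividing the edges of $P$ between $C$ and $J$ that give every interior vertex even $C$-degree, and they are complementary. Let \emph{option $0$} be the one that puts $x_0x_1$ in $C$, and let \emph{option $1$} be the one that puts $x_{m-1}x_m$ in $C$. The two options may coincide. A \emph{move} selects a color and an index $i\in\{0,1\}$, and applies option $i$ to every ear of that color. There are $26$ moves.

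Every move preserves (i)--(iii). The interior vertices of a removed ear drop to $H$-degree $0$, and its ends drop to $H$-degree $2$. No remaining ear has both its ends on removed ears, so each new ear is a union of at most two old ones. This gives (i), and (ii) holds by the definition of the options. For (iii), consider a removed ear $P$. Its ends had no decided edges, and a component of $J_n$ through an interior vertex of $P$ contained no other vertex of positive $H_n$-degree. So a new $J$-component meeting $P$ lies in the union of $P$ with finitely many old components, and only $x_0$ and $x_m$ can have positive $H$-degree in it. It does not contain both, because the only decided edge at one of them is in $C$.

Call an edge \emph{live} at stage $n$ if it is in $H_n$, or if it is in a component of $J_n$ that contains a vertex of positive $H_n$-degree. Otherwise call it \emph{dead}. A dead edge is either in $C_n$ or in a finite $J$-component that never changes again. In particular it stays dead.

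\begin{claim}
Every live edge becomes dead under at least one of the $26$ moves.
\end{claim}

\begin{proof}[Proof of the claim]
Let $e$ be live. If $e\in H_n$, let $P$ be its ear. Otherwise the $J_n$-component of $e$ contains a unique vertex $x$ of positive $H_n$-degree. This vertex has an edge in $J_n$, so it is interior to an ear $P$. Consider the two moves that use the color of $P$.

If the two options for $P$ coincide, then both end edges of $P$ go into $C$, and $e$ dies. Otherwise the options are complementary. If $e$ lies on $P$, one of them puts $e$ in $C$. If $e\in J_n$, then the third edge at $x$ is in $J_n$, so each option treats the two edges of $P$ at $x$ alike. One option therefore puts both in $C$, and the component of $e$ is closed off.
\end{proof}

By the claim, some move kills at least $1/26$ of the $\nu$-measure of the live edges. Use such a move to define stage $n+1$. The edges that are live at every stage form a null set, so after discarding an invariant null set every edge eventually dies. Then $C=\bigcup_nC_n$ has degrees in $\{0,2\}$ by (ii), and $G\setminus C=\bigcup_nJ_n$ has finite components.
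\end{proof}

Fix $C$ as in Theorem~\ref{thm:lines}, and let $L$ be the set of vertices of $C$-degree $2$. Since $G$ is acyclic, the components of $C$ on $L$ are lines. From here through the proof of Theorem~\ref{thm:cubic}, the word \emph{line} refers to these, and an \emph{interval} is a nonempty finite connected set of vertices of a line. We call the components of $G\setminus C$ \emph{connectors}. They are finite trees with degrees in $\{1,3\}$, and their leaves are exactly the points of $L$.

For $x\in L$, let $T(x)$ be the connector containing $x$, and let $N(x)$ be the set of leaves of $T(x)$ other than $x$. Acyclicity gives the following.
\begin{itemize}
\item[$(*)$] As $x$ ranges over a line $\ell$, the sets $N(x)$ are pairwise disjoint, and their elements lie on pairwise distinct lines, none of which is $\ell$.
\end{itemize}

\begin{proposition}\label{prop:intervals}
After discarding an invariant null set, there is a Borel function $\rho\colon L\to\N\cup\{\infty\}$ with the following properties.
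\begin{enumerate}
\item The set $L_\infty=\rho^{-1}(\infty)$ is a union of lines, and there is a Borel choice of one edge from each of these lines.
\item There is a Borel partition of $L\setminus L_\infty$ into intervals on which $\rho$ is constant.
\item Each of these intervals contains two vertices $x$ such that $\rho(y)>\rho(x)$ for every $y\in N(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first exhaust the lines by intervals. Put $M_0=C$. Suppose that $M_k\subseteq C$ is Borel and that $C\setminus M_k$ has finite components. Give the edges of $M_k$ a Borel $3$-coloring in which edges that are consecutive in $M_k$ along a line get different colors. Remove a color class of largest measure to form $M_{k+1}$. Then $C\setminus M_{k+1}$ still has finite components, and $\nu(M_{k+1})\leq\frac23\nu(M_k)$. We may therefore assume that $\bigcap_kM_k=\emptyset$. For $x\in L$, let $I_k(x)$ be its component in $C\setminus M_k$. These intervals increase to the line through $x$.

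Let $L_0$ be the union of the lines on which the minimum of $|N(x)|$ is attained only finitely often. For an interval $I\not\subseteq L_0$ and $0<p<1$, consider independent events indexed by $x\in I$, with probabilities $p^{|N(x)|}$. Let $q(I,p)$ be the probability that fewer than two of them occur. For $I\subseteq L_0$, put $q(I,p)=0$. On a line outside $L_0$, infinitely many of the events have the same positive probability. Hence
\begin{equation}\label{eq:q}
\lim_{k\to\infty}q(I_k(x),p)=0\qquad\text{for every }x\in L.
\end{equation}

We now choose scales $k_1\leq k_2\leq\cdots$, and we call the intervals $I_{k_n}(x)$ the \emph{$n$-blocks}. For $1\leq n\leq m$ and $x\in L$, define finite sets by
\[
R_{n,n}(x)=\{x\},\qquad
R_{n,m+1}(x)=\bigcup_{y\in R_{n,m}(x)}\ \bigcup_{z\in I_{k_m}(y)}N(z).
\]
The set $R_{n,m}(x)$ depends only on the scales before $k_m$. So by \eqref{eq:q} and dominated convergence we can recursively choose $k_m$ such that
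\begin{equation}\label{eq:scale}
\sum_{n=1}^m\int_L\min\Bigl\{1,\sum_{y\in R_{n,m}(x)}q\bigl(I_{k_m}(y),2^{-m}\bigr)\Bigr\}\,d\mu(x)\leq2^{-m}.
\end{equation}

For $U\subseteq L$, let $Z_m(U)$ be the union of the $m$-blocks outside $L_0$ that contain fewer than two vertices $x$ with $N(x)\subseteq U$.

\begin{claim}
For each $m\geq1$ there is a Borel union $U_{m+1}$ of $(m+1)$-blocks such that, writing $Z_m=Z_m(U_{m+1})$,
\begin{equation}\label{eq:choice}
\mu(U_{m+1})+\sum_{n=1}^m\mu\bigl(\{x\in L:R_{n,m}(x)\cap Z_m\neq\emptyset\}\bigr)\leq2^{1-m}.
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
Join two distinct $(m+1)$-blocks if both meet $\bigcup_{x\in I}N(x)$ for some $m$-block $I$. This defines a locally finite Borel graph, so it has a Borel proper $\N$-coloring $c$. Select each color independently with probability $2^{-m}$, and let $U$ be the union of the blocks whose color is selected. Every outcome $U$ is Borel, and the expectation of $\mu(U)$ is at most $2^{-m}$.

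Let $I$ be an $m$-block. By $(*)$, the points of the sets $N(x)$ for $x\in I$ lie in distinct $(m+1)$-blocks, and these have distinct colors. The events $N(x)\subseteq U$ are therefore independent, and $I\subseteq Z_m(U)$ has probability $q(I,2^{-m})$. By a union bound, Fubini's theorem and \eqref{eq:scale}, the left side of \eqref{eq:choice} has expectation at most $2^{1-m}$. Choose an outcome that does not exceed this.
\end{proof}

Call the $n$-block of $x$ \emph{good} if $R_{n,m}(x)\cap Z_m=\emptyset$ for all $m\geq n$. This does not depend on the choice of $x$ in the block. If $y\in N(x)$, then $R_{n+1,m}(y)\subseteq R_{n,m}(x)$ for all $m>n$. Consequently:
\begin{itemize}
\item[$(**)$] If the $n$-block of $x$ is good and $y\in N(x)$, then the $(n+1)$-block of $y$ is good.
\end{itemize}
By \eqref{eq:choice}, the $n$-blocks that are not good have total measure at most $2^{2-n}$, and $\sum_n\mu(U_n)<\infty$. After discarding an invariant null set, every point of $L$ lies in some good block and in only finitely many of the sets $U_n$.

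Regard each block as carrying its index $n$, and set $U_1=\emptyset$. Say that a good $n$-block is \emph{marked} if it is contained in $U_n$, or if $n$ is the least index of a good block on its line. Every line contains a marked block, and every point lies in only finitely many. If $x$ lies in a marked block, let $n(x)$ be the greatest index of such a block, and call that block a \emph{core}. Since the partitions into blocks are nested, $n(x)$ is constant on each core, and distinct cores are disjoint.

Let $L_\infty$ consist of $L_0$ together with the lines on which the union of the cores is bounded in at least one direction. Each of these lines has a distinguished nonempty finite set of vertices. For a line in $L_0$ it is the set of minimizers of $|N(x)|$, and otherwise it is the set of extreme points of the union of the cores. So we can choose an edge from each of these lines in a Borel way. Put $\rho=\infty$ on $L_\infty$.

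On every other line, attach each vertex outside the cores to a nearest core, breaking ties by the Borel order. This partitions the line into intervals, each containing one core. On each interval, let $\rho$ be the index of its core.

Properties (1) and (2) are now clear. For (3), consider an interval whose core has index $n$. The core is good, so it is disjoint from $Z_n$. As it lies outside $L_0$, it contains two vertices $x$ with $N(x)\subseteq U_{n+1}$. For such an $x$ and any $y\in N(x)$, the $(n+1)$-block of $y$ is good by $(**)$, and hence marked. Thus $\rho(y)\geq n+1$.
\end{proof}

\section{A proof of the measurable $6$-flow theorem for forests}\label{sec:proof}

We prove the $3$-regular case in a form that allows a prescribed divergence. Recall that a finite abelian group of even order has a subgroup of index $2$.

\begin{theorem}\label{thm:cubic}
Let $A$ be a finite abelian group with $|A|\geq6$, and let $K\leq A$ have index $2$. Let $G$ be a $3$-regular acyclic Borel graph on $X$, let $\mu$ be a Borel probability measure on $X$, and let $\beta\colon X\to K$ be Borel. Then on an invariant conull Borel set there is a nowhere-zero Borel $A$-labeling $\varphi$ with $\partial\varphi=\beta$.
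\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:lines} and Proposition~\ref{prop:intervals}. By an interval we now mean a member of the partition in that proposition. The connectors will receive values in $K\setminus\{0\}$ and the lines will receive values in $A\setminus K$, so $\varphi$ will be nowhere-zero. Note that $|K|\geq3$.

In each interval $I$, designate two vertices $x_1,x_2$ as in Proposition~\ref{prop:intervals}(3), and say that $I$ \emph{owns} $T(x_1)$ and $T(x_2)$. These connectors are distinct by $(*)$. A designated vertex is the unique leaf of its connector at which $\rho$ is least. Hence a connector has at most one owner, and every other interval that it meets has greater rank than its owner.

To begin, use Lemma~\ref{lem:tree}(2) to label each connector that has no owner, with divergence $\beta$ at its vertices of degree $3$. Fix $u\in A\setminus K$. Give each line edge between two different intervals the value $u$, directed from its lesser endpoint to its greater one.

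We now treat the intervals in increasing order of rank, handling all those of one rank simultaneously. Let $I=(v_1,\dots,v_r)$ be an interval, and let $v_0$ and $v_{r+1}$ be its neighbors on its line. When $I$ is reached, every connector meeting it has been labeled except the two that it owns. The two line edges leaving $I$ have values outside $K$, so their sum lies in $K$. The values on the labeled connector edges leaving $I$ also lie in $K$. By Lemma~\ref{lem:tree}(1), we can therefore give the remaining two edges leaving $I$ nonzero values in $K$ so that
\begin{equation}\label{eq:balance}
\sum_{x\in I,\ y\notin I}\varphi(x,y)=\sum_{x\in I}\beta(x).
\end{equation}
Extend these values over the two owned connectors by Lemma~\ref{lem:tree}(2), with divergence $\beta$ at their vertices of degree $3$. This affects no other interval of the same or lower rank.

Next, for $i=1,\dots,r-1$ in turn, define $\varphi(v_i,v_{i+1})$ by the equation $\partial\varphi(v_i)=\beta(v_i)$. Both $\beta(v_i)$ and the value on the connector edge at $v_i$ lie in $K$. So $\varphi(v_i,v_{i+1})$ lies in the same coset of $K$ as $\varphi(v_{i-1},v_i)$, namely $A\setminus K$. The equation at $v_r$ follows from \eqref{eq:sum} and \eqref{eq:balance}.

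After all finite ranks have been treated, every connector is labeled, and only the lines in $L_\infty$ remain. Give the chosen edge of each such line the value $u$, directed from its lesser endpoint. Then solve the equations $\partial\varphi=\beta$ successively in both directions. As before, all the resulting values lie in $A\setminus K$. Each edge has been labeled once, in one of countably many Borel steps, so $\varphi$ is Borel.
\end{proof}

Taking $\beta=0$ and applying Lemma~\ref{lem:cubic} proves the positive half of Theorem~\ref{thm:main}(1).

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
Let $F\subseteq G$ be the given forest, and let $K\leq A$ have index $2$. Choose any nowhere-zero Borel $K$-labeling $\psi$ of $G\setminus F$. As in Lemma~\ref{lem:cubic}, expand each vertex $x$ of $F$ into a finite path so as to obtain a $3$-regular forest. Let $\beta$ equal $-\partial\psi(x)$ at one vertex of this path and $0$ at the others. Apply Theorem~\ref{thm:cubic} and contract the paths. By \eqref{eq:sum}, this gives a nowhere-zero labeling of $F$ with divergence $-\partial\psi$ on a conull set, which we may take to be $G$-invariant. Its union with $\psi$ is the required flow.
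\end{proof}

For Baire category we use a known criterion. A \emph{local problem} on $3$-regular forests asks for a labeling of the half-edges by a finite alphabet. It specifies a nonempty set of allowed unordered triples at vertices and a set of allowed unordered pairs on edges. We need the following special case of Bernshteyn's theorem on $\ell$-full problems.

\begin{theorem}[Bernshteyn, see \cite{BCG}]\label{thm:full}
Consider a local problem with the following property. On every sufficiently long path in the $3$-regular tree, any allowed labelings of the half-edges at the two ends extend to allowed labelings at all vertices of the path, with allowed pairs on the edges of the path. Then the problem has a Baire measurable solution on every $3$-regular acyclic Borel graph, for every compatible Polish topology.
\end{theorem}

Nowhere-zero $A$-flows are the solutions of the local problem with alphabet $A\setminus\{0\}$ in which the allowed triples and pairs are those with sum $0$. Consider a path $x_0,\dots,x_m$ with nonzero values $a_i=\varphi(x_i,x_{i+1})$. The third half-edge at an interior vertex $x_i$ can be given an allowed label exactly when $a_{i-1}\neq a_i$. If $|A|\geq4$ there are at least three nonzero values. So for $m\geq3$, any prescribed $a_0$ and $a_{m-1}$ can be joined by a sequence of nonzero values in which consecutive terms differ. Theorem~\ref{thm:full} and Lemma~\ref{lem:cubic} now give the positive half of Theorem~\ref{thm:main}(2).

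\section{Measure preserving graphs and unimodular random graphs}\label{sec:unimodular}

When a small exceptional set is permitted, long finite paths can take the place of lines, and acyclicity is no longer needed. We handle the finite pieces between the paths with the following rooted form of Seymour's theorem.

\begin{theorem}[{DeVos--Nurse \cite[Theorem~2]{DN}}]\label{thm:DN}
Let $r$ be a vertex of a finite $2$-edge-connected multigraph. There is a nowhere-zero $(\Z_2\times\Z_3)$-flow whose first coordinate vanishes on every edge at $r$.
\end{theorem}

To pass from $\Z_6$ to $\Z$ we use the classical path reversal argument. We restrict it to paths of bounded length, as Elek and Lippner \cite{EL} do for matchings.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix $m\geq2$, and take a maximal Borel family of vertex-disjoint paths with $m$ vertices. Let $W$ be the set of their vertices and $S_0$ the set of their ends. Since $G$ preserves $\mu$, we have $\mu(S_0)\leq2/m$. By maximality and local finiteness, every component $Q$ of the graph induced on $X\setminus W$ is finite.

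For each such $Q$, take the edges incident to $Q$ and identify all their endpoints outside $Q$ to a single vertex $r$. If there are no such endpoints, let $r$ be any vertex of $Q$. The resulting multigraph is connected, and admissibility implies that it has no bridge. Label its edges using Theorem~\ref{thm:DN}. Give the value $(0,\pm1)$ to every edge inside $W$ that is not on one of the chosen paths.

Finally, give the first edge of each chosen path the value $(1,0)$, and determine the other values along the path by requiring divergence $0$ at its interior vertices. All these values have first coordinate $1$. Since $\Z_2\times\Z_3\cong\Z_6$, we have a nowhere-zero Borel $\Z_6$-labeling whose divergence vanishes outside $S_0$.

Lift it to a Borel $\Z$-labeling $f$ with values in $\{\pm1,\dots,\pm5\}$. Let $S$ be the union of $S_0$ with the set of vertices of degree greater than $D$, where $m$ and $D$ are chosen so that $\mu(S)<\varepsilon/2$. Outside $S$ the divergence of $f$ is a multiple of $6$. Put
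\[
P=\{x\notin S:\partial f(x)>0\},\qquad P'=\{x\notin S:\partial f(x)<0\}.
\]
Call a directed simple path \emph{positive} if $f$ is positive on all its edges. Call a positive path \emph{improving} if it runs from $P$ to $P'\cup S$, or from $S$ to $P'$. Subtracting $6$ along an improving path keeps the values in $\{\pm1,\dots,\pm5\}$. It lowers $|\partial f|$ by $6$ at each end of the path that lies outside $S$, and it leaves $\partial f$ unchanged away from the ends.

Fix $t\geq1$. Give the directed paths of length at most $t$ a Borel $\N$-coloring in which intersecting paths get different colors. Run through the colors, visiting each infinitely often, and at each step subtract $6$ along all currently improving paths of that color. Each change to an edge lowers the sum of $|\partial f|$ over the vertices outside $S$ within distance $t$ of that edge. So each edge changes finitely often. We obtain a Borel limit, again called $f$, with no improving path of length at most $t$.

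For this $f$, let $B_i$ be the set of vertices reachable from $P$ by positive paths of length at most $i$, so that $B_0=P$. For $i\leq t$ the set $B_i$ misses $P'\cup S$. Every positive edge leaving $B_i$ ends in $B_{i+1}\setminus B_i$. Since $G$ preserves $\mu$, for $i<t$ we get
\[
6\mu(P)\leq\int_{B_i}\partial f\,d\mu
=\int_{B_i}\sum_{y\notin B_i}f(x,y)\,d\mu(x)
\leq5D\,\mu(B_{i+1}\setminus B_i).
\]
Summing over $i<t$ gives $\mu(P)\leq D/t$. The same argument applied to $-f$ gives $\mu(P')\leq D/t$. For $t>4D/\varepsilon$, the set $S\cup P\cup P'$ has measure less than $\varepsilon$.
\end{proof}

We refer to Aldous and Lyons \cite{AL} for unimodular random graphs and networks.

\begin{corollary}\label{cor:unimodular}
Let $(G,o)$ be a locally finite unimodular random rooted graph that is almost surely admissible. Then there is a unimodular random network $(G,o,f)$, with the given law of $(G,o)$, in which $f$ is almost surely a nowhere-zero $6$-flow.
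\end{corollary}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$. Consider the space of isomorphism classes of rooted admissible graphs with distinct vertex labels, and join two classes if they differ by moving the root to a neighbor. This Borel graph preserves the law of the labeled graph, and the component of each point is isomorphic to its underlying graph. By Theorem~\ref{thm:approx}, for each $n$ there is a factor of IID labeling $f_n$ with values in $\{\pm1,\dots,\pm5\}$ such that $\partial f_n(o)\neq0$ has probability less than $1/n$.

The networks $(G,o,f_n)$ are unimodular. Their laws are tight, because the law of $(G,o)$ is fixed and the set of values is finite. A subsequential weak limit $(G,o,f)$ is again unimodular. The condition $\partial f(o)=0$ is both open and closed, so it holds almost surely in the limit. By unimodularity it then holds almost surely at every vertex \cite[Lemma~2.3]{AL}.
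\end{proof}

\section{Groups of odd order and groups of order at most four}\label{sec:small}

We finish the proof of Theorem~\ref{thm:main} by ruling out the remaining groups. The first obstruction is the familiar fact that a Borel family of lines need not have a measurable orientation.

\begin{proposition}\label{prop:odd}
There is a $2$-regular acyclic measure preserving Borel graph on a Polish space that has neither a measurable nor a Baire measurable nowhere-zero $A$-flow, for any countable abelian group $A$ with no element of order $2$.
\end{proposition}

\begin{proof}
Let $\Gamma=\langle a,b\mid a^2=b^2=1\rangle$, and let $X$ be the free part of the shift action on $\{0,1\}^\Gamma$, with the product measure and topology. Join each $x$ to $ax$ and $bx$. Suppose that $\varphi$ is a Borel flow on an invariant conull or comeager set, and put $h(x)=\varphi(x,ax)$.

Antisymmetry gives $h(ax)=-h(x)$. The flow equation gives $\varphi(x,bx)=-h(x)$, and hence $h(bx)=-h(x)$ as well. Thus $h$ is invariant under $ab$. This element has infinite order, so it acts ergodically and generically ergodically. Therefore $h$ equals a constant $c$ on a conull or comeager set. From $h(ax)=-h(x)$ we get $2c=0$, and so $c=0$.
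\end{proof}

This excludes all groups of odd order from both parts of Theorem~\ref{thm:main}. With $A=\Z$, it also shows that the exceptional set in Theorem~\ref{thm:approx} cannot always be made null. The group $\Z_2$ is excluded from both parts because a graph with a vertex of degree $3$ has no nowhere-zero $\Z_2$-flow. Only the groups of order $4$ in part (1) remain.

\begin{proposition}\label{prop:four}
There is a $3$-regular acyclic measure preserving Borel graph with no measurable nowhere-zero $A$-flow for either group $A$ of order $4$.
\end{proposition}

\begin{proof}
Kun \cite{K} proved that there is a $3$-regular acyclic measure preserving Borel graph with no Borel perfect matching on any invariant conull set. Suppose that it had a measurable nowhere-zero $A$-flow. Let $K=\{0,s\}$ be a subgroup of $A$ of order $2$. Reducing modulo $K$ shows that at each vertex either zero or two edges have values outside $K$. In the first case all three values equal $s$, which is impossible since $3s=s\neq0$. So exactly one edge at each vertex has the value $s$. These edges form a measurable perfect matching, a contradiction.
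\end{proof}

\end{document}
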